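\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\hol}{hol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
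\newcommand{\DF}{\cd^{\pi}\cf}

\title[Singularity categories and spectral curves]{Singularity categories of Jacobian algebras and Fukaya categories of spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be the complex Jacobian algebra of a triangulated closed surface with punctures, other than a sphere with at most four punctures. Let $\Sigma$ be its spectral curve, a double cover of the surface with one branch point in each triangle. We show that the derived Fukaya category of $\Sigma$ is the idempotent completion of the orbit category $\cd_{sg}(\Lambda)/\tau$, where the Auslander--Reiten translation $\tau$ has order two. In particular, every closed surface of genus at least two has a finite dimensional symmetric algebra as a homological mirror.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category $\cd_{sg}(\Lambda)$ of a finite dimensional algebra is its bounded derived category modulo perfect complexes \cite{Buchweitz}. Kalck \cite{Kalck} computed it for gentle algebras. For the Jacobian algebra of an unpunctured triangulated surface, he obtained one copy of $\cd^b(\CC)/[3]$ for each inner triangle. He asked what happens in the presence of punctures, and how the answer reflects the triangulation.

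Once-punctured discs are covered by work of Chen, Geng \& Lu \cite{CGL}. Schiffler \& Serhiyenko \cite{SS} treated dimer tree algebras using checkerboard polygons. These singularity categories have finitely many indecomposable objects. Closed surfaces are very different. Their Jacobian algebras are symmetric \cite{Ladkani12}, tame \cite{GLS} and periodic \cite{ES}, and they have exponential growth \cite{VD}. The stable Auslander--Reiten quivers consist of tubes of ranks one and two \cite{VD}. As far as we know, the singularity categories themselves have not been identified, except for the sphere with four punctures, which is of tubular type.

In this note, we treat all remaining closed surfaces. The triangles become the branch points of a double cover $\Sigma$, and $\cd_{sg}(\Lambda)$ is, up to direct summands, a twofold covering of the Fukaya category of the \emph{closed} surface $\Sigma$ (Theorem \ref{T:Main}). For surfaces with boundary we obtain less: a product decomposition extending Kalck's, and an embedding into a Calabi--Yau reduction of the closed case (Corollary \ref{C:Boundary}).

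The Fukaya category of a closed surface of genus at least two has been described by means of three dimensional Landau--Ginzburg models by Seidel \cite{Seidel} and Efimov \cite{Efimov}, see also Pascaleff \& Sibilla \cite{PS}. For non-compact surfaces, Bocklandt \cite{Bocklandt} found mirrors which are infinite dimensional Jacobian algebras. Our statement was suggested by two theorems of Smith. One realizes the Ginzburg algebra of a triangulation in the Fukaya category of a threefold fibred in affine quadrics \cite{SmithQuiver}. The other relates pencils of projective quadrics to hyperelliptic curves \cite{SmithPencils}. We use neither of them.

The proof starts from Seidel's polygon counts \cite{Seidel} and their interpretation as quiver relations by Cho, Hong \& Lau \cite{CHL}. Each arc of the triangulation gives a closed curve on $\Sigma$. For suitable local systems, the Maurer--Cartan equation of these curves is equivalent to the Jacobian relations, so modules become twisted complexes. The main point is that projective modules become zero. We deduce this from a cancellation between the two polygons lying over a puncture.

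\section{Definitions and main result}

We work over $\CC$, modules are finite dimensional left modules, and paths are composed from right to left. Let $\bS$ be a closed connected oriented surface of genus $h$ with $n\geq1$ punctures, where $n\geq5$ if $h=0$. An ideal triangulation $\ct$ of $\bS$ has $4h-4+2n$ triangles. Let $d_p$ be the number of ends of arcs at the puncture $p$. We call $\ct$ \emph{good} if all $d_p\geq4$, or if $\ct$ is the triangular bipyramid on the sphere with five punctures. Every $\bS$ has a good triangulation \cite{Ladkani12}.

\begin{defn}[{\cite{LF}}]\label{D:Jac}
Let $\ct$ be good. The vertices of the quiver $Q$ are the arcs of $\ct$. Its arrows are the corners of the triangles, directed counterclockwise around the punctures. Each triangle $\Delta$ gives a cycle $c_\Delta$ of length three, and each puncture $p$ gives a cycle $c_p$ of length $d_p$. Choose non-zero scalars and set
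\begin{align}\label{E:Potential}
W=\sum_\Delta w_\Delta c_\Delta+\sum_p w_pc_p .
\end{align}
The \emph{Jacobian algebra} is $\Lambda=\widehat{\CC Q}/I$, where $I$ is the closed ideal of the complete path algebra generated by the cyclic derivatives $\partial_\alpha W$.
\end{defn}

\begin{rem}\label{R:Scalars}
The algebra $\Lambda$ does not depend on the scalars, cf.\ \cite{GLS}. Indeed, the arrows are the edges of a connected bipartite graph on the set of triangles and punctures. So by rescaling arrows we can change the scalars in any way that preserves $\prod w_\Delta/\prod w_p$. Replacing $W$ by $sW$ multiplies this ratio by $s^{4h-4+n}$, and $4h-4+n>0$.
\end{rem}

For an arrow $\alpha$, let $f(\alpha)$ be the next arrow in its triangle and $g(\alpha)$ the next arrow around its puncture. These are the two arrows which can follow $\alpha$. A path is an \emph{$f$-path}, respectively a \emph{$g$-path}, if it always continues by $f$, respectively by $g$. The quiver has no loops and no $2$-cycles. Let $S=\bigoplus_iS_i$ be the sum of the simple modules. We use the following results of Ladkani \cite{Ladkani12,Ladkani17} and Erdmann \& Skowro\'nski \cite{ES}.
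\begin{itemize}
\item[(J1)] $\Lambda$ is finite dimensional and symmetric. The following paths vanish in $\Lambda$: paths of length three which are neither $f$-paths nor $g$-paths, $f$-paths of length four, and $g$-paths of length $d_p+1$ around $p$.
\item[(J2)] The fourth syzygy of the bimodule $\Lambda$ is isomorphic to $\Lambda$. For $m=0,1,2,3$, the dimension of $\Ext^m_\Lambda(S,S)$ is $|Q_0|,|Q_1|,|Q_1|,|Q_0|$, respectively.
\item[(J3)] The Jacobian algebra of an arbitrary ideal triangulation of $\bS$ (see \cite{LF}) is symmetric and derived equivalent to that of a good one.
\end{itemize}
Thus $\cd_{sg}(\Lambda)$ is the stable module category, $\tau=[-2]$, and $\tau^2\cong\mathrm{id}$.

\begin{defn}
The graph dual to $\ct$ cuts $\bS$ into polygons $D_p$, one around each puncture. Take two copies $D_p^+,D_p^-$ of each polygon. Whenever $D_p$ and $D_q$ are glued along an edge, glue $D_p^+$ to $D_q^-$ and $D_p^-$ to $D_q^+$. The resulting closed oriented surface $\Sigma$ is the \emph{spectral curve} of $\ct$, and the $D_p^\pm$ are its \emph{faces}. For an arc $i$, let $L_i\subset\Sigma$ be the preimage of the edge dual to $i$.
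\end{defn}

This construction is familiar from the theory of quadratic differentials \cite{BS}. The double cover $\Sigma\to\bS$ has one branch point in each triangle. Hence $\Sigma$ has genus $4h-3+n\geq2$. If $\ct$ is good, then the $L_i$ are simple closed curves.

Fix a hyperbolic metric on $\Sigma$ which is invariant under the covering involution. Let $\cf(\Sigma)$ be the balanced Fukaya category \cite{Seidel}, with local systems allowed. It is a $\ZZ/2$-graded $A_\infty$-category over $\CC$. Its objects are oriented simple closed curves of total geodesic curvature zero, with a spin structure and a local system of rank one. Up to quasi-equivalence, it depends only on the genus. Its split-closed derived category $\DF(\Sigma)$ is Hom-finite, satisfies $[2]\cong\mathrm{id}$, and has the following standard properties \cite{Seidel,SeidelBook}.
\begin{itemize}
\item[(F1)] $\Hom(Y,Y')$ is dual to $\Hom(Y',Y[1])$.
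\item[(F2)] Every curve has endomorphism ring $\CC$ and is isomorphic to an object supported on a geodesic. If two distinct geodesics meet, then their Floer cohomology is non-zero, since they bound no bigons.
\end{itemize}

Let $\zeta\colon\tau^2\to\mathrm{id}$ be an isomorphism of functors which commutes with the shift. The \emph{orbit category} $\cd_{sg}(\Lambda)/\tau$ has the objects of $\cd_{sg}(\Lambda)$ and the morphism spaces $\Hom(X,Y)\oplus\Hom(X,\tau Y)$. Two morphisms in the second summands are composed by means of $\zeta$. We write $(-)^\pi$ for idempotent completion.

\begin{thm}\label{T:Main}
Let $\Lambda$ be the Jacobian algebra of an ideal triangulation $\ct$ of $\bS$, and let $\Sigma$ be the spectral curve.
\begin{itemize}
\item[(a)] There are a triangle functor $F\colon\cd_{sg}(\Lambda)\to\DF(\Sigma)$ and isomorphisms $v\colon F\tau\to F$ and $\zeta\colon\tau^2\to\mathrm{id}$, with $v_Xv_{\tau X}=F(\zeta_X)$, such that
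\begin{align}\label{E:Covering}
\begin{aligned}
\Hom(X,Y)\oplus\Hom(X,\tau Y)&\longrightarrow\Hom(FX,FY),\\
(\varphi_0,\varphi_1)&\longmapsto F(\varphi_0)+v_YF(\varphi_1)
\end{aligned}
\end{align}
is bijective for all $X$ and $Y$. If $\ct$ is good, then $F(S_i)$ is the curve $L_i$ with a local system of rank one.
\item[(b)] Every object of $\DF(\Sigma)$ is a direct summand of some $FX$. Hence $F$ induces an equivalence
\begin{align}\label{E:Main}
\bigl(\cd_{sg}(\Lambda)/\tau\bigr)^\pi\cong\DF(\Sigma).
\end{align}
\end{itemize}
\end{thm}

The proof is given in Section \ref{S:Proof}.

\section{Applications and Examples}

\begin{cor}
The category $(\cd_{sg}(\Lambda)/\tau)^\pi$ depends only on the number $4h+n$. The derived Fukaya category of every closed oriented surface of genus $\gamma\geq2$ is of this form.
\end{cor}

\begin{proof}
The genus of $\Sigma$ is $4h-3+n$. For the second claim, take the sphere with $\gamma+3$ punctures.
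\end{proof}

\begin{ex}
The once-punctured torus gives the Markov quiver, with arrows $a_1,a_2\colon1\to2$, $b_1,b_2\colon2\to3$, $c_1,c_2\colon3\to1$, and the potential
\[
W=c_1b_1a_1+c_2b_2a_2-c_2b_1a_2c_1b_2a_1 .
\]
The spectral curve is glued from two hexagons and has genus two. So this algebra of dimension $36$ is a mirror of the genus two surface in the sense of \eqref{E:Main}. The same holds for the algebra of the bipyramid. The two algebras have three and nine simple modules, respectively, but their completed orbit categories are equivalent.
\end{ex}

We can recover $\cd_{sg}(\Lambda)$ from \eqref{E:Main}. Changing the sign of the second summand in \eqref{E:Covering} defines an involution of the orbit category, and hence an involution $\sigma$ of the $\CC$-linear category $\DF(\Sigma)$.

\begin{cor}\label{C:Objects}
The functor $F$ identifies $\cd_{sg}(\Lambda)$ with the category of $\sigma$-equivariant objects in $\DF(\Sigma)$. For indecomposable $X$, the object $FX$ is indecomposable if $\tau X\not\cong X$. Otherwise it is a sum of two non-isomorphic indecomposables. Every indecomposable object of $\DF(\Sigma)$ arises in this way from a unique $\tau$-orbit.
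\end{cor}

\begin{proof}
By \eqref{E:Covering}, the functor $X\mapsto(FX,\mathrm{id})$ to equivariant objects is fully faithful, and $(F\tau X,\mathrm{id})\cong(FX,-\mathrm{id})$. An equivariant object $Y$ is a summand of the induced object $Y\oplus\sigma Y$. By Theorem \ref{T:Main}(b), it is therefore a summand of some $(FX,\mathrm{id})\oplus(FX,-\mathrm{id})$. Since $\cd_{sg}(\Lambda)$ is idempotent complete, the first claim follows.

For indecomposable $X$, the pairs of non-isomorphisms in \eqref{E:Covering} form a nilpotent ideal of $\End(FX)$. The quotient is $\CC$ if $\tau X\not\cong X$, and $\CC\times\CC$ otherwise. This ideal contains all maps which factor through $FY$, for $Y$ indecomposable and not in the $\tau$-orbit of $X$. This gives the remaining claims.
\end{proof}

\begin{rem}
We expect that $\sigma$ is induced by the covering involution of $\Sigma$, followed by reversing the orientations of curves, up to a twist. We do not prove this.
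\end{rem}

Now let $B$ be the Jacobian algebra of a triangulated marked surface with non-empty boundary. We assume $d_p\geq3$ for all punctures, so that the potential is given by \eqref{E:Potential}, with $\Delta$ running over the inner triangles. The algebra $B$ is finite dimensional \cite{LF} and Iwanaga--Gorenstein \cite{KR}. Glue a triangulated disc with sufficiently many punctures to each boundary component. This gives a closed surface as above, and $B=\Lambda/\Lambda e\Lambda$, where $e$ is the sum of the idempotents of the new arcs. Let $K$ be the graph formed by the punctures of the original surface and the arcs between them.

\begin{cor}\label{C:Boundary}
\begin{itemize}
\item[(a)] The category $\cd_{sg}(B)$ is a product with one factor $\cd^b(\CC)/[3]$ for each inner triangle having all its vertices on the boundary, and one further factor for each connected component of $K$.
\item[(b)] It is a full triangulated subcategory of the Calabi--Yau reduction $\cz/[B]$ of the category described in Corollary \ref{C:Objects}, where
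\[
\cz=\{X\in\cd_{sg}(\Lambda)\mid\Hom(X,B[1])=0=\Hom(X,B[2])\}.
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) Consider the equivalence relation on arrows generated by lying on a common cycle of $W$. Each class $\nu$ defines a Jacobian algebra $B_\nu$ on the vertex set $Q_0$, and $B$ is the free product of the $B_\nu$ over $\CC Q_0$. As a $B_\mu$-$B_\nu$-bimodule, $B$ is therefore projective for $\mu\neq\nu$, and is the sum of $B_\nu$ and a projective bimodule for $\mu=\nu$. By adjunction, the induction functors $\cd_{sg}(B_\nu)\to\cd_{sg}(B)$ are fully faithful with pairwise orthogonal images. The images generate, because $\rad B=\bigoplus_\nu B\otimes_{B_\nu}\rad B_\nu$. An arrow which does not occur in $W$ gives a hereditary algebra $B_\nu$. The other classes correspond to the triangles and components in the statement, and a triangle gives $\cd^b(\CC)/[3]$ by \cite{Kalck}.

(b) The category $\cd_{sg}(\Lambda)$ has Serre functor $[-1]\cong[3]$, and $\Ext^1_B=\Ext^1_\Lambda$ on $B$-modules. So the category $\GP(B)$ of Gorenstein projective modules lies in $\cz$. In particular $B\in\cz$, and $\cz/[B]$ is triangulated by \cite[Section 4]{IY}. A map of $B$-modules which factors through a projective $\Lambda$-module $P$ also factors through the projective $B$-module $P/\Lambda eP$. Hence $\cd_{sg}(B)\cong\GP(B)/[B]\to\cz/[B]$ is fully faithful. It preserves shifts and triangles, since on both sides they are constructed from left $\mathrm{add}(B)$-approximations.
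\end{proof}

\section{Proof}\label{S:Proof}

By (J3), we may assume that $\ct$ is good. We first recall how products in $\cf(\Sigma)$ are computed. We use the Morse--Bott model of \cite[Section 7]{Seidel}, as in \cite{CHL}; see also \cite{Abouzaid}.

Take finitely many objects whose curves are pairwise equal or transverse, without triple points. Choose a generic base point on each curve, and trivialize each local system and spin structure away from one further point. By a \emph{polygon} we mean an immersed disc with convex corners and sides on the curves, such that its boundary runs everywhere along the curves or everywhere against them. Set $\epsilon(P)=1$ in the first case and $\epsilon(P)=-1$ in the second. If $P$ has $k$ corners, put
\[
w(P)=\epsilon(P)^{k-1}\hol(\partial P)\in\CC^*,
\]
where the holonomy includes the signs of the spin structures.
\begin{itemize}
\item[(F3)] The endomorphism complex of an object has zero differential. It is spanned by a strict unit $e$ and an odd element $x$. A crossing of two curves gives an odd generator $\alpha$ in one direction and an even generator $\alpha^\vee$ in the other, and $\mu^2(\alpha^\vee,\alpha)$ is a non-zero multiple of $x$.
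\item[(F4)] Let $\alpha_1,\dots,\alpha_m$ be composable odd generators at crossings. Then $\mu^m(\alpha_m,\dots,\alpha_1)$ is the sum of the following terms, with corners read counterclockwise. A polygon $P$ with corners $\alpha_0,\alpha_1,\dots,\alpha_m$ contributes $w(P)\alpha_0^\vee$. A polygon $P$ with corners $\alpha_1,\dots,\alpha_m$ contributes $\epsilon(P)w(P)e$ for each passage of its side from $\alpha_m$ to $\alpha_1$ through the base point.
\end{itemize}
In both cases of (F4), the sign in front of the holonomy is $\epsilon(P)^m$.

\subsection{Curves and polygons}
Six faces with alternating signs meet at each branch point of $\Sigma$. So we can orient every $L_i$ such that the positive faces lie on its left. The covering involution reverses $L_i$, so $L_i$ has total geodesic curvature zero. By a small Hamiltonian isotopy, we push each $L_i$ to its left near the branch points. This resolves every triple point into a small triangle.
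\[
\begin{tikzpicture}[scale=0.85]
\foreach \a in {0,120,240} \draw[->,rotate=\a] (-1.9,0)--(1.9,0);
\node at (30:1.5) {$D_p^+$}; \node at (90:1.5) {$D_q^-$};
\node at (150:1.5) {$D_r^+$}; \node at (210:1.5) {$D_p^-$};
\node at (270:1.5) {$D_q^+$}; \node at (330:1.5) {$D_r^-$};
\node at (3,0) {$\rightsquigarrow$};
\begin{scope}[xshift=6cm]
\fill[gray!30] (30:0.6)--(150:0.6)--(270:0.6)--cycle;
\foreach \a in {0,120,240} \draw[->,rotate=\a] (-1.9,0.3)--(1.9,0.3);
\node at (30:1.65) {$P_p^+$};
\node at (150:1.65) {$P_r^+$};
\node at (270:1.65) {$P_q^+$};
\end{scope}
\end{tikzpicture}
\]
The crossings now correspond to the corners of $\ct$, and the odd generators from $L_i$ to $L_j$, for $i\neq j$, are the arrows $i\to j$. Thus the corners of any polygon form a cycle in $Q$.

There are three kinds of \emph{basic} polygons. The small triangle $P_\Delta$ has the cycle $c_\Delta$. The face $D_p^+$ shrinks to a polygon $P_p^+$ with $\epsilon=1$. The face $D_p^-$ grows to a polygon $P_p^-$ with $\epsilon=-1$, which contains a small triangle at each corner. Both $P_p^+$ and $P_p^-$ have the cycle $c_p$. If $\alpha$ is an arrow of $c_p$ ending at $i$, then
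\begin{align}\label{E:Sides}
\text{the sides of $P_p^+$ and $P_p^-$ from $\alpha$ to $g(\alpha)$ are complementary in $L_i$.}
\end{align}

\begin{lem}\label{L:Polygons}
The curves $L_i$ bound no bigons. If one arrow is deleted from the cycle of a non-basic polygon, then the remaining path has a proper subpath which is among the zero paths in \textup{(J1)}.
\end{lem}

\begin{proof}
For this proof, make every face a regular Euclidean polygon with sides of length one. All angles are at least $\pi/3$. So the universal cover of $\Sigma$ is CAT(0), its faces are convex, and the lifts of the unperturbed curves are geodesics. Two lifts therefore cross at most once, and there are no bigons.

Let $P$ be a non-basic polygon with $k$ corners. None of its sides is a side of a small triangle, since $P$ would then be that triangle. Undoing the perturbation, we obtain an immersed disc with $k$ corners which is tiled by at least two faces. One face meets each corner, three meet each other boundary vertex, and six meet each interior vertex. Assigning the angle $\pi/3$ to all corners of all faces, we get from the Gauss--Bonnet formula
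\begin{align}\label{E:GB}
k-3=\sum_D\bigl(d(D)-3\bigr),
\end{align}
where $D$ runs over the faces of the disc and $d(D)$ is the number of sides of $D$.

Let $D$ be the face at any corner, and let $D'$ be a face of the disc which shares an edge with $D$. All faces with an edge on the boundary have the same sign as $D$. So $D'$ has no such edge, and the disc contains all $d(D')$ neighbours of $D'$. These are pairwise distinct by convexity. If all $d_p\geq4$, then \eqref{E:GB} gives $k\geq d(D)+4$. For the bipyramid, at least three faces among $D'$ and its neighbours are quadrilaterals, so $k\geq6$.

Let $\pi$ be a path obtained by deleting one arrow. It has length $k-1\geq5$, so the claim is clear unless $\pi$ is a $g$-path around some puncture $p$. In that case, choose $D$ at a corner belonging to $\pi$, so that $d(D)=d_p$. Then $\pi$ has length at least $d_p+2$, as required, except possibly for the bipyramid with $d_p=4$ and $k=6$. But then $\pi$ is parallel to its first arrow, which forms a $2$-cycle with the deleted arrow. This is impossible.
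\end{proof}

Next we choose the local systems. By \eqref{E:Sides}, the ratio $w(P_p^+)/w(P_p^-)$ is, up to a fixed sign, the product of the holonomies of the $L_i$ over all ends of arcs $i$ at $p$. The graph formed by the arcs is connected and has a closed walk of length three. Hence its incidence matrix has rank $n$, and the associated homomorphism $(\CC^*)^{Q_0}\to(\CC^*)^n$ is surjective. We can thus arrange that
\begin{align}\label{E:Balance}
w(P_p^+)=w(P_p^-)\qquad\text{for all }p.
\end{align}
By Remark \ref{R:Scalars}, we may assume that $w_\Delta=w(P_\Delta)$ and $w_p=2w(P_p^+)$ in \eqref{E:Potential}.

Let $\ca\subset\cf(\Sigma)$ be the full subcategory with these objects $L_i$. It has $\mu^1=0$ and a basis consisting of the elements $e_i,\alpha,\alpha^\vee,x_i$. Define $r_\alpha,s_i\in\widehat{\CC Q}$ by the following sum over all non-trivial paths:
\begin{align}\label{E:MC}
\sum\alpha_m\cdots\alpha_1\otimes\mu^m(\alpha_m,\dots,\alpha_1)=\sum_\alpha r_\alpha\otimes\alpha^\vee+\sum_is_i\otimes e_i .
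\end{align}

\begin{lem}\label{L:MC}
The elements $r_\alpha$ generate the closed ideal $I$, and all $s_i$ lie in $I$.
\end{lem}

\begin{proof}
Let $\fm$ be the arrow ideal. The basic polygons contribute $\partial_\alpha W$ to $r_\alpha$. By Lemma \ref{L:Polygons}, all other terms lie in $\fm I+I\fm$. The first claim follows from Nakayama's lemma.

Place the base point of $L_i$ away from the branch points. It has a face $D_p^+$ on its left and a face $D_q^-$ on its right, where $p$ and $q$ lie at the two ends of $i$. Let $c$ and $c'$ be the $g$-cycles based at these two ends. By (F4), \eqref{E:Balance} and Lemma \ref{L:Polygons},
\[
s_i\equiv\tfrac12(w_pc-w_qc')\pmod I .
\]
Let $\gamma\beta\alpha$ be the cycle of the triangle $\Delta$ containing the first arrow $\alpha$ of $c$. Then $\gamma$ is the last arrow of $c'$. The ideal $I$ contains $(\partial_\alpha W)\alpha=w_\Delta\gamma\beta\alpha+w_pc$ and $\gamma(\partial_\gamma W)=w_\Delta\gamma\beta\alpha+w_qc'$. Subtracting, we get $s_i\in I$.
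\end{proof}

\subsection{Proof of part (a)}
We begin by lifting $\ca$ to a $\ZZ$-graded category. Give $e_i,\alpha,\alpha^\vee,x_i$ the degrees $0,1,2,3$, and let $u$ be a variable of degree two. If a basis element $b$ occurs in $\mu^m(a_m,\dots,a_1)$, multiply this term by $u^j$, where
\[
2j=|a_1|+\dots+|a_m|+2-m-|b| .
\]
The right hand side is even. It is at least $-1$ if no input is a unit, and it is zero otherwise by strict unitality. So $j\geq0$. We obtain a $\ZZ$-graded $\CC[u]$-linear $A_\infty$-category $\ca[u]$, which specializes to $\ca$ at $u=1$. Let $\ce$ be the triangulated category of twisted complexes over $\ca[u]$.

The category $\ca[u]$ vanishes in negative degrees. In degrees zero and one, it is spanned by the units and by the arrows. Hence an iterated extension of the $L_i$ in $\ce$ has the form
\begin{align}\label{E:Twisted}
\Bigl(\bigoplus_iM_i\otimes L_i,\ \sum_\alpha M_\alpha\otimes\alpha\Bigr),
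\end{align}
where $M$ is a nilpotent representation of $Q$ satisfying the Maurer--Cartan equation. This equation says that \eqref{E:MC} vanishes on $M$. By Lemma \ref{L:MC}, it holds precisely if $M$ is a $\Lambda$-module. Morphisms between the objects \eqref{E:Twisted} are the module homomorphisms, short exact sequences give triangles, and there are no morphisms of negative degree. So the embedding of $\Lambda$-modules into $\ce$ extends to a triangle functor $\cd^b(\Lambda)\to\ce$, see \cite[3.2]{KV}. Setting $u=1$, we get a triangle functor
\[
F\colon\cd^b(\Lambda)\longrightarrow\ce\longrightarrow\DF(\Sigma),\qquad F(S_i)=L_i .
\]

For modules $M$ and $N$, put $E^m(M,N)=\Hom_\ce(M,N[m])$. In degrees at least two, the complex computing these groups is the $2$-periodic complex of morphisms from $FM$ to $FN$. Therefore the map
\begin{align}\label{E:Specialize}
E^m(M,N)\longrightarrow\Hom(FM,FN[m])
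\end{align}
is surjective for $m=2$ and bijective for $m\geq3$. We also have maps
\[
\theta^m\colon\Ext_\Lambda^m(M,N)\oplus\Ext_\Lambda^{m-2}(M,N)\longrightarrow E^m(M,N),\qquad(\eta,\eta')\longmapsto\eta+u\eta',
\]
which are compatible with the long exact sequences in both variables.

\begin{lem}\label{L:Low}
The natural map $\bigoplus_{m\leq3}\Ext^m_\Lambda(S,S)\to E^*(S,S)/uE^*(S,S)$ is bijective. For all modules $M$ and $N$, the map $\theta^2$ is bijective.
\end{lem}

\begin{proof}
The target of the first map has the basis $e_i,\alpha,\alpha^\vee,x_i$. By (J2), both sides have the same dimension in each degree. Bijectivity is clear in degrees zero and one.

Write $\eta\in\Ext^2_\Lambda(S_i,S_j)$ as a product of classes in $\Ext^1_\Lambda(S_i,N)$ and $\Ext^1_\Lambda(N,S_j)$, where $N$ is the syzygy of $S_i$. Since $\CC Q$ is hereditary, the two extensions combine to a nilpotent representation $V$ of $Q$ with layers $S_i,N,S_j$. By the formula for composition of twisted complexes, the image of $\eta$ in $E^2(S_i,S_j)$ is, up to sign, the value of \eqref{E:MC} on $V$. If this image is divisible by $u$, then all $r_\alpha$ vanish on $V$. By Lemma \ref{L:MC}, $V$ is then a $\Lambda$-module, and so $\eta=0$. This proves bijectivity in degree two. By (F3), each $x_i$ is a product of elements of degrees one and two. So the map is surjective, hence bijective, in degree three.

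It follows that $\theta^m$ is bijective on simple modules for $m\leq3$. By the five lemma and induction on length, $\theta^m$ is bijective for $m\leq2$ and injective for $m=3$ on all modules.
\end{proof}

Fix an arc $i$. Let $L_i'$ be the object obtained from $L_i$ by multiplying the holonomy by $-1$. Let $\alpha_1$ be one of the two arrows starting at $i$, and let $\alpha_d\cdots\alpha_1$ be its cycle $c_p$, where $d=d_p\geq3$. The path $\alpha_{d-1}\cdots\alpha_2$ defines a uniserial $\Lambda$-module $U$ of length $d-1$. The two choices of $\alpha_1$ give modules $U_1$ and $U_2$. They are not isomorphic, since their paths begin with different arrows.

\begin{lem}\label{L:Summand}
The object $L_i'[1]$ is a direct summand of both $FU_1$ and $FU_2$.
\end{lem}

\begin{proof}
Regard $\alpha_1\colon L_i'\to FU$ and $\alpha_d\colon FU\to L_i'$ as odd morphisms of twisted complexes. The differential of the first has the components $\mu^m(\alpha_m,\dots,\alpha_1)$ for $m\leq d-1$. By Lemma \ref{L:Polygons}, only $P_p^+$ and $P_p^-$ contribute. They do so for $m=d-1$, with output $\alpha_d^\vee$. Their sides from $\alpha_d$ to $\alpha_1$ now carry the local system of $L_i'$. By \eqref{E:Sides}, this changes the sign of exactly one of the two weights. So the contributions cancel by \eqref{E:Balance}, and $\alpha_1$ is closed. For the same reason, $\alpha_d$ is closed.

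Their product is $\mu^d(\alpha_d,\dots,\alpha_1)$, and again only $P_p^\pm$ can contribute. By \eqref{E:Sides}, exactly one of their sides from $\alpha_d$ to $\alpha_1$ contains the base point. So the product is a non-zero multiple of the unit of $L_i'$.
\end{proof}

By (J2), there is a Hochschild class of degree four which induces a natural transformation $z\colon\mathrm{id}\to[4]$ on $\cd^b(\Lambda)$ with perfect cones. It commutes with the shift. Multiplication by $z$ is a bijection $\Ext_\Lambda^m(M,N)\to\Ext_\Lambda^{m+4}(M,N)$ for $m\geq1$, and also for $m=0$ if $M$ and $N$ are simple. Since $Q$ has no loops, $E^4(S_i,S_i)=\CC u^2e_i$. Hence $z_{S_i}$ maps to $\kappa_iu^2e_i$ for some $\kappa_i\in\CC$. As $z$ commutes with the classes of the arrows and $Q$ is connected, $\kappa=\kappa_i$ is independent of $i$.

\begin{lem}\label{L:Kappa}
We have $\kappa\neq0$.
\end{lem}

\begin{proof}
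We use $[2]\cong\mathrm{id}$ to regard the images under $F$ of even extension classes as morphisms. Suppose that $\kappa=0$. By induction on length, $F(z_M)$ is nilpotent for every module $M$. Hence $F$ kills $\Ext^m_\Lambda(U_1,U_1)$ for all large $m$.

By Lemma \ref{L:Low} and \eqref{E:Specialize}, every morphism $FM\to FN$ is the image of an element of $\Hom_\Lambda(M,N)\oplus\Ext^2_\Lambda(M,N)$. So every composite $FU_1\to FU_2\to FU_1$ is the image of a sum $\varphi+\eta$. Here $\eta$ is a sum of extension classes of positive degree, and the endomorphism $\varphi$ of $U_1$ factors through $U_2$. Since $U_1\not\cong U_2$ are indecomposable, $\varphi$ is nilpotent. Thus a high power of $\varphi+\eta$ has only components of large degree, and the composite is nilpotent. But by Lemma \ref{L:Summand}, some such composite is a non-zero idempotent. This is a contradiction.
\end{proof}

Thus $F(z_M)$ is invertible for simple $M$, and therefore for all modules $M$. Since $z_\Lambda=0$, we get $F(\Lambda)=0$. So $F$ induces a triangle functor on $\cd_{sg}(\Lambda)$.

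By Lemma \ref{L:Low}, a homogeneous basis of $\bigoplus_{m\leq3}\Ext^m_\Lambda(S,S)$ maps to a basis of $E^*(S,S)$ over $\CC[u]$. It is also a basis of $\Ext^*_\Lambda(S,S)$ over $\CC[z]$, and $z$ acts on $E^*(S,S)$ as $\kappa u^2$. Since $\CC[u]=\CC[u^2]\oplus u\,\CC[u^2]$, all $\theta^m$ are bijective on simple modules, and hence on all modules. In positive degrees, $\Ext^m_\Lambda$ computes morphisms in $\cd_{sg}(\Lambda)$. Let $u\colon F\tau\to F$ also denote the isomorphism given by $[2]\cong\mathrm{id}$. Applying $\theta^4$ and \eqref{E:Specialize} to modules representing $X$ and $Y[-4]$, we see that \eqref{E:Covering} is bijective with $u$ in place of $v$.

It remains to correct $u$ so that its square comes from $\cd_{sg}(\Lambda)$. By the bijection just proved, there are unique morphisms $a_X\colon\tau X\to X$ and $b_X\colon\tau^2X\to X$ with
\[
u_Xu_{\tau X}=F(b_X)+u_XF(\tau a_X).
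\]
By uniqueness, $a$ and $b$ are natural and commute with the shift. Put
\[
v_X=u_X-\tfrac12F(a_X),\qquad\zeta_X=b_X+\tfrac14a_Xa_{\tau X}.
\]
Then $v_Xv_{\tau X}=F(\zeta_X)$. Replacing $u$ by $v$ changes \eqref{E:Covering} by a unitriangular substitution, so it remains bijective. Lemma \ref{L:Low} gives $\Ext^2_\Lambda(S_i,S_i)=0$, so $v=u$ on simple modules. These generate $\cd_{sg}(\Lambda)$, so $v$ is invertible. Since $F$ is a faithful triangle functor, $\zeta$ is invertible as well. This proves part (a).

\subsection{Proof of part (b)}
Let $\cc\subset\DF(\Sigma)$ be the full subcategory of direct summands of objects $FX$.

We first show that $\cc$ is triangulated. It suffices to consider the cone of a morphism $\psi_0+\psi_1\colon FX\to FY$, where $\psi_0=F(\varphi_0)$ and $\psi_1=v_YF(\varphi_1)$. If we identify $F\tau$ with $F$ by $v$, then $F$ sends
\[
\begin{pmatrix}\varphi_0&\zeta_Y\circ\tau\varphi_1\\ \varphi_1&\tau\varphi_0\end{pmatrix}\colon X\oplus\tau X\longrightarrow Y\oplus\tau Y
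\qquad\text{to}\qquad
\begin{pmatrix}\psi_0&\psi_1\\ \psi_1&\psi_0\end{pmatrix}.
\]
The second matrix is conjugate to the diagonal matrix with entries $\psi_0\pm\psi_1$. So the cone of $\psi_0+\psi_1$ is a summand of the image of a cone.

Next we split off $\cc$. Let $L=\bigoplus_i(L_i\oplus L_i[1])$, and let $Y=Y_0$ be any object of $\DF(\Sigma)$. Define $Y_{m+1}$ as the cone of the evaluation map $\Hom(L,Y_m)\otimes L\to Y_m$. Then $\Hom(L,-)$ kills each map $Y_m\to Y_{m+1}$. Let $\ell$ be the Loewy length of $\Lambda$. Induction along the radical filtration shows that every morphism $FX\to Y$ becomes zero in $Y_\ell$. So it factors through the fibre of $Y\to Y_\ell$, which lies in $\cc$. Thus $Y$ has a right $\cc$-approximation. Complete a minimal one to a triangle
\[
Y'\longrightarrow Y\longrightarrow Y''\longrightarrow Y'[1].
\]
By Wakamatsu's lemma (see \cite[Section 2]{IY}), we have $Y''\in\cc^\perp$. The last map vanishes by (F1), so $Y\cong Y'\oplus Y''$. By (F1) again, there are no non-zero morphisms from $\cc^\perp$ to $\cc$. Hence $\DF(\Sigma)=\cc\times\cc^\perp$.

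By (F2), every curve lies in one of the two factors, and two curves whose geodesics cross lie in the same factor. For any two simple closed geodesics on $\Sigma$, there is a third one which crosses both. Since $L_i\in\cc$, all curves lie in $\cc$. They split-generate $\DF(\Sigma)$ by definition, so $\cc=\DF(\Sigma)$. Together with part (a), this gives \eqref{E:Main}. \qed

\end{document}
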